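\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cM}{{\cal M}}
\newcommand{\RH}{R_{\rm H}}
\newcommand{\RN}{R_{\rm RN}}

\begin{document}
\title{Charged rotating Anti-de Sitter black holes in odd dimensions:\\
existence and a jump of the zero temperature entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Einstein-Maxwell theory with negative cosmological constant
has black holes with equal-magnitude angular momenta in every odd dimension
$D\ge5$, for every temperature and all angular momenta and charges
$(J,Q)\ne(0,0)$. Their domain of existence is $M\ge M_0(J,Q)$, where the
continuous function $M_0$ is the minimum of an explicit functional and is
attained by extremal solutions. The zero temperature entropy jumps along
every path from the static to the uncharged solutions.
\end{abstract}

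\section{Introduction}

Black holes in Anti-de Sitter (AdS) spacetime describe thermal states of a
dual conformal field theory \cite{AdSCFT}. Such states are labelled by
temperature, angular momenta and charge, and one would like to know for
which values a black hole exists.

The rotating vacuum solutions are known in all dimensions \cite{HHT,GLPP}.
Charged rotating solutions with a spherical horizon are known in closed form
for $D>4$ when the theory contains further terms, as in gauged supergravity
\cite{CLP} or in the model of \cite{DL}. For pure Einstein-Maxwell (EM)
theory with $\Lambda<0$, Kunz, Navarro-L\'erida and Radu \cite{KNR} gave
numerical evidence for solutions with equal-magnitude angular momenta in odd
dimensions, following the asymptotically flat construction \cite{KNV}. They
found a domain of existence bounded by extremal black holes.

Later work produced expansions for small charge \cite{MM,small}. It also
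showed that the near-horizon geometries form a Reissner-Nordstr\"om (RN)
branch and a Myers-Perry (MP) branch, which meet when $\Lambda=0$
\cite{KL,BKN,CL}. For $D=5$ and $\Lambda<0$, Bl\'azquez-Salcedo, Kunz,
Navarro-L\'erida and Radu \cite{BKNR} found numerically that the two branches
are disconnected, and that not every near-horizon geometry belongs to a black
hole. Rigorous existence results for $\Lambda<0$ were obtained by
Chru\'sciel, Delay and Klinger \cite{CDK}. They rest on the implicit function
theorem and apply close to a static vacuum solution.

Here we prove that the black holes of \cite{KNR} exist, in all odd
dimensions and with no smallness assumption, and we characterize their domain
of existence. We show that extremal solutions exist for all
$(J,Q)\ne(0,0)$. The least mass is continuous in the charges, while the
corresponding entropy jumps from one branch to the other.

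The solutions are found by minimizing the mass. That stationary black holes
extremize the mass at fixed area and charges is well known \cite{SW}. Radial
mass functionals were used for spherical systems in \cite{HS}, and a Penrose
inequality for the present symmetry class was proved in \cite{KK}. What has
to be shown here is that a minimum exists and that it has a horizon.

Section 2 contains the reduced field equations. In Section 3 we fix the
boundary conditions and derive properties common to all solutions. The
theorem is stated and proved in Section 4. Section 5 treats a Chern-Simons
term and lists what remains open.

\section{Action and Ansatz}

In units $G_D=1$ the bulk action is
\begin{equation}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\big({\cal R}-2\Lambda-F_{\mu\nu}F^{\mu\nu}\big),
\qquad D=2N+1\ge5 .
\end{equation}
We abbreviate
\[
n=N-1,\qquad m=D-2=2n+1,\qquad L=-2\Lambda=\frac{m(m+1)}{\ell^2}>0 .
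\]
The unit sphere $S^m$, whose area we call $A$, has the metric
$\vartheta^2+d\Sigma^2$. Here $\vartheta$ is the Hopf one-form and
$d\Sigma^2$ is the Fubini-Study metric on $\mathbb{CP}^n$. With the proper
distance $\rho$ as radial coordinate, the Ansatz of \cite{KNR} reads
\begin{equation}
ds^2=-\alpha^2dt^2+d\rho^2+h^2(\vartheta-w\,dt)^2+r^2d\Sigma^2,\qquad
A_\mu dx^\mu=a_0\,dt+\tfrac12 b\,\vartheta .
\label{ansatz}
\end{equation}
All functions depend on $\rho$ only, and $\alpha,h,r>0$. We introduce the
area radius $R$ and the squashing $\xi$ by
\[
h=Re^{2n\xi},\qquad r=Re^{-\xi},\qquad hr^{2n}=R^m .
\]
With a dot for $d/d\rho$, we also set
\[
V=\alpha R^m,\qquad K=2nm\,\dot\xi^2+\frac{\dot b^2}{2h^2},\qquad
H=\frac{2nh^2}{r^4},\qquad B=\frac{2nb^2}{r^4}.
\]

Up to the choice of radial coordinate, (\ref{ansatz}) is the general
configuration invariant under time translations, $U(N)$, and the simultaneous
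reversal of $t$, the azimuthal angles and the gauge potential. The field
equations share this invariance. They therefore reduce to the Euler-Lagrange
equations and the zero energy constraint of
\begin{equation}
{\cal L}=V\Big[2m\frac{\dot\alpha\dot R}{\alpha R}+m(m-1)\frac{\dot R^2}{R^2}-K
+\frac{h^2\dot w^2+(2\dot a_0+w\dot b)^2}{2\alpha^2}
+L+\frac{4n(n+1)}{r^2}-H-B\Big].
\end{equation}
The equations for $a_0$ and $w$ integrate to
\begin{equation}
\frac{R^m}{\alpha}\big(\dot a_0+\tfrac12w\dot b\big)=q,\qquad
\frac{h^2R^m}{\alpha}\,\dot w=2qb-j ,
\label{first}
\end{equation}
with constants $q$ and $j$. The other equations involve the potential
\begin{equation}
U=L+\frac{4n(n+1)}{r^2}-H-B-E-Y,\qquad
E=\frac{2q^2}{R^{2m}},\quad Y=\frac{(j-2qb)^2}{2h^2R^{2m}},
\end{equation}
which we regard as a function of $(R,\xi,b)$. They are
\begin{align}
2m\frac{\ddot R}{R}+m(m-1)\frac{\dot R^2}{R^2}&=U-K,\label{e1}\\
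2m\frac{\dot\alpha\dot R}{\alpha R}+m(m-1)\frac{\dot R^2}{R^2}&=U+K,\label{e2}\\
4nm\,\frac{d}{d\rho}\big(V\dot\xi\big)&=-V\Big(U_\xi+2n\frac{\dot b^2}{h^2}\Big),\label{e3}\\
\frac{d}{d\rho}\Big(\frac{V\dot b}{h^2}\Big)&=-VU_b,\label{e4}\\
\frac{d}{d\rho}\big(R^m\dot\alpha\big)&=V\Gamma,\qquad
\Gamma=\frac1m\Big(L+B+(m-1)E+\frac{\dot b^2}{2h^2}\Big)+Y .\label{e5}
\end{align}
Equation (\ref{e2}) is the constraint. Where $\dot R\ne0$, its derivative
shows that (\ref{e5}) follows from the other four equations.

We shall often use the explicit form
\begin{equation}
R^2U=LR^2+4n(n+1)e^{2\xi}-2ne^{(4n+4)\xi}-\frac{2nb^2e^{4\xi}}{R^2}
-\frac{2q^2}{R^{2m-2}}-\frac{(j-2qb)^2e^{-4n\xi}}{2R^{2m}} .
\label{R2U}
\end{equation}
The sum of the second and third terms is largest at $\xi=0$. Hence
\begin{equation}
U\le U_0-E,\qquad U_0\equiv L+\frac{m(m-1)}{R^2},\qquad\mbox{and}\qquad
\partial_R(R^2U)>0 .
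\label{Uprop}
\end{equation}
A change of sign of $j$ or $q$ is compensated by $b\to-b$. We therefore take
$j,q\ge0$, and we assume $(j,q)\ne(0,0)$ throughout. We put $b_0=j/(2q)$ for
$q>0$, and $b_0=0$ for $q=0$.

\section{Black Hole Properties}

\subsection{Boundary conditions}

Let
\[
\sigma=\frac{\alpha}{\dot R},\qquad X=mR^{m-1}\dot R^2,\qquad
X_0=mR^{m-1}\Big(1+\frac{R^2}{\ell^2}\Big).
\]
By a {\it black hole} we mean a smooth solution of the form (\ref{ansatz}) on
$\rho_0<\rho<\infty$ with the following behaviour at the two ends. As
$\rho\to\infty$,
\begin{equation}
R\to\infty,\qquad \xi,b,w,a_0\to0,\qquad \sigma\to1,\qquad X_0-X\to\cM ,
\label{bcinf}
\end{equation}
with $\cM$ finite. As $\rho\to\rho_0$, the functions $R,\xi,b$ have finite
limits, with $R\to\RH>0$, and one of two cases occurs.

In the {\it non-extremal} case $\rho_0=0$ and $\alpha=\kappa\rho+O(\rho^3)$
with $\kappa>0$, and the metric and the field strength extend smoothly
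through a bifurcate Killing horizon.

In the {\it extremal} case $\rho_0=-\infty$, the derivatives
$\dot R,\dot\xi,\dot b$ tend to zero, and $\dot\alpha/\alpha$ has a positive
limit. We then put $\kappa=0$. By (\ref{e2})--(\ref{e4}) the limiting values
satisfy
\begin{equation}
U=U_\xi=U_b=0 ,
\label{nh}
\end{equation}
and the solution has an infinite throat which approaches a near-horizon
geometry, a squashed $S^m$ fibred over AdS$_2$. A smooth extension through the
degenerate horizon is not required, and is not expected in general
\cite{HoSa,small}.

The temperature and the entropy are $T=\kappa/2\pi$ and $S=A\RH^m/4$.

Subtracting (\ref{e2}) from (\ref{e1}) gives
$\frac{d}{d\rho}(\dot R/\alpha)=-RK/(m\alpha)\le0$. Every black hole thus has
$\dot R\ge\alpha>0$, and $R$ can serve as a coordinate. Let a prime denote
$d/dR$, and let
\[
\phi=(\xi,b),\qquad G=\sigma X,\qquad
k=R\Big(2n\,\xi'^2+\frac{b'^2}{2mh^2}\Big).
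\]
For $\dot R>0$, equations (\ref{e1})--(\ref{e4}) are equivalent to
\begin{gather}
\sigma'=k\sigma,\qquad G'=\sigma R^mU,\label{a1}\\
(4nGR\xi')'+\frac{2nGR\,b'^2}{mh^2}=-\sigma R^mU_\xi,\qquad
\Big(\frac{GR\,b'}{mh^2}\Big)'=-\sigma R^mU_b .\label{a2}
\end{gather}

\subsection{Global charges and asymptotic expansion}

The mass, the magnitude of each angular momentum, and the charge are
\begin{equation}
M=\frac{A\,\cM}{16\pi},\qquad J=\frac{A\,j}{8\pi(D-1)},\qquad Q=\frac{A\,q}{4\pi}.
\end{equation}
Inserting the asymptotic expansion of \cite{KNR} gives
$\cM=-(\tilde\beta+(D-2)\tilde\alpha)/\ell^2$ in the notation used there. So
$M$ is the Ashtekar-Magnon-Das mass of that paper, and $J$ and $Q$ agree with
its definitions too.

Since $X_0'=R^mU_0$, equations (\ref{a1}) give
\[
[\sigma(X_0-X)]'=X_0\sigma'+\sigma R^m(U_0-U).
\]
Both terms on the right are non-negative. Hence $\int X_0\,d\sigma$ is finite,
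$(1-\sigma)X_0\to0$, and $\cM=\lim(X_0-G)$. Moreover
$G=mR^{m-1}\alpha\dot R$ vanishes at the horizon. If we set $\sigma=0$ for
$R<\RH$, we obtain
\begin{equation}
\cM=\int_0^\infty R^m(U_0-\sigma U)\,dR
=\int_0^\infty\big[(1-\sigma)X_0'+\sigma R^m(U_0-U)\big]dR .
\label{M}
\end{equation}

We use (\ref{M}) to define $\cM$ away from solutions. A pair $(\sigma,\phi)$
is called {\it admissible} if
\begin{itemize}
\item $\sigma:(0,\infty)\to[0,1]$ is non-decreasing and right-continuous,
with $\sigma(\infty)=1$;
\item $\phi\in H^1_{\rm loc}(a,\infty)$ and $\phi(\infty)=0$, where
$a=\inf\{R:\sigma(R)>0\}$ is the {\it inner radius};
\item $\ln\sigma(t)-\ln\sigma(s)\ge\int_s^tk\,dR$ whenever $a<s<t$.
\end{itemize}
Every black hole gives an admissible pair with $a=\RH$.

Suppose that an admissible pair has $\cM\le\mu_1$, and define $R_1$ by
$X_0(R_1)=2\mu_1$. From
\[
(1-\sigma(R))X_0(R)\le\int X_0\,d\sigma=\int(1-\sigma)X_0'\,dR\le\mu_1
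\]
we get $\sigma\ge\frac12$ beyond $R_1$, and then
$\int_{R_1}^\infty X_0k\,dR\le2\mu_1$. We apply the Cauchy-Schwarz inequality
first to $\xi'$ and then to $b'$. This yields
\begin{equation}
\sigma\ge1-\frac{\mu_1}{X_0},\qquad|\xi|\le CR^{-(m+1)/2},\qquad
|b|\le CR^{-(m-1)/2}\qquad(R>R_1),
\label{decay}
\end{equation}
where $C$ depends only on $\mu_1$, $D$ and $\ell$.

For a black hole these rates improve. Since $G\sim mR^{m+1}/\ell^2$,
equations (\ref{a2}) give
\begin{align*}
(GRb'/h^2)'&=O\big(R^{m-4}|b|+R^{-m-2}\big),\\
(GR\xi')'&=O\big(R^{m-2}|\xi|+R^{m-4}b^2+R^mb'^2+R^{-m-2}\big).
\end{align*}
If $b=O(R^{-\beta})$, two integrations of the first line give
$b=O(R^{1-m}+R^{-\beta-1})$. After finitely many steps the right side is
integrable, so $R^mb'$ converges. The same iteration on the second line shows
that $R^{m+2}\xi'$ converges. With (\ref{first}) and (\ref{a1}) we arrive at
\begin{gather}
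\xi=O(R^{1-D}),\qquad \sigma=1+O(R^{4-2D}),\nonumber\\
R^{D-3}b\to2\hat\mu,\qquad R^{D-1}w\to\frac{j}{D-1},\qquad
R^{D-3}a_0\to-\frac{q}{D-3},
\end{gather}
where the constant $\hat\mu$ fixes the magnetic moment. Thus (\ref{bcinf})
implies the leading fall-off assumed in \cite{KNR}.

\subsection{Horizon properties}

At a non-extremal horizon (\ref{e2}) gives $U=2m\kappa/(\sigma R)$. Hence
both $\sigma$ and $U$ are positive there. In a throat $U\to0$. In either case
(\ref{a1}) yields
\begin{equation}
G(s)=2\kappa\,(s^m-\RH^m)+o(s-\RH)\qquad(s\downarrow\RH).
\label{Ghor}
\end{equation}

Since $U\le U_0$ and $\sigma$ is non-decreasing,
$G\le\sigma\,(X_0-X_0(\RH))$. Therefore
\begin{equation}
mR^{m-1}\dot R^2\le X_0(R)-X_0(\RH),\qquad\mbox{and so}\qquad
\dot R^2\le1+\frac{R^2}{\ell^2}.
\label{Rdot}
\end{equation}
This limits how far $\phi$ can move through a region of negative $U$. If
$U\le0$ on $[\rho_1,\rho_2]$, then (\ref{e1}) gives
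$-2m\ddot R/R\ge|U|+K\ge2\sqrt{|U|K}$, as in the Bogomolny bound for a domain
wall. As $\dot R(\rho_2)>0$, integration gives
\begin{equation}
\frac1m\int_{\rho_1}^{\rho_2}R\sqrt{|U|K}\,d\rho\le\sqrt{1+R(\rho_1)^2/\ell^2}.
\label{wall}
\end{equation}
Both (\ref{Rdot}) and (\ref{wall}) use only the field equations, $\dot R>0$,
and $G\to0$ at the inner end.

\subsection{Near-horizon geometries}

We call a solution $(R,\xi,b)$ of (\ref{nh}) an {\it attractor}. It is of
{\it RN type} if $E>mH$, and of {\it MP type} if $E<mH$. We need five facts.
\begin{enumerate}
\item[(N1)] For given $(j,q)$ there are finitely many attractors, and each is
of one of the two types.
\item[(N2)] There is at most one attractor of RN type. If it exists, it has
$q>0$ and $b\ge\frac34b_0$. With $\RN$ its radius, $U\le0$ for all $R\le\RN$
and all $\phi$, and every attractor of MP type has $R>\RN$.
\item[(N3)] There is no attractor of MP type if
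\begin{equation}
\Big(\frac{j}{m+1}\Big)^{2m-2}\le\frac2n\Big(\frac{2q^2}{m}\Big)^m .
\label{slow}
\end{equation}
\item[(N4)] If $(j,q,R)$ converges along a sequence of attractors of one
type, to a limit with $q,R>0$, then an attractor of that type exists at the
limit.
\end{enumerate}

To prove them, note that $U$ is a strictly concave quadratic in $b$, with its
maximum at $b=b_0E/(E+H)$. At fixed $R$, with $v=r^2$, one finds
\begin{gather}
\Theta(v)\equiv\max_b\,r^2U=4n(n+1)+Lv-z-\frac{c^2}{z},\label{Theta}\\
z=v(H+E)=\frac{2nR^{2m}}{v^m}+\frac{2q^2v}{R^{2m}},\qquad c^2=\frac{nj^2}{R^{2m}} .
\nonumber
\end{gather}
The attractors are the solutions of $\Theta=\Theta_v=0$. The second condition
reads
\begin{equation}
z_v\Big(1-\frac{c^2}{z^2}\Big)=L,\qquad z_v=E-mH .
\label{crit}
\end{equation}
Since $L>0$, either $z_v>0$ and $z>c$ (RN type), or $z_v<0$ and $z<c$ (MP
type).

The attractors form a semialgebraic set in the variables $(R,e^\xi,b)$. It
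has finitely many components, each connected by piecewise smooth paths. Along
such a path $0=d(R^2U)=\partial_R(R^2U)\,dR$, so $R$ is constant by
(\ref{Uprop}). At fixed $R$ the rational function $\Theta$ has finitely many
zeros. This proves (N1).

RN type requires $q>0$, and $E>mH\ge3H$ gives $b\ge\frac34b_0$. For $q>0$ the
function $z$ is strictly convex and diverges at both ends. Let $v_*$ be its
minimum point. Each $v<v_*$ has a partner $\tilde v>v_*$ with the same $z$,
and
\begin{equation}
\Theta(\tilde v)=\Theta(v)+L(\tilde v-v)>\Theta(v).
\label{partner}
\end{equation}
On $v\ge v_*$ the left side of (\ref{crit}) is non-positive as long as
$z\le c$, and strictly increasing afterwards. A critical point of RN type is
therefore the unique global maximum of $\Theta$. Thus $U\le0$ at $R=\RN$, and
$U<0$ for $R<\RN$ by (\ref{Uprop}). This also excludes a second attractor of
RN type. At the radius of an attractor of MP type, (\ref{partner}) gives a
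point with $U>0$, so that radius exceeds $\RN$. This proves (N2).

In (N3) we have $q>0$. The inequality of arithmetic and geometric means gives
\[
z^{m+1}\ge2n(m+1)^{m+1}(2q^2/m)^mR^{-2m(m-1)} .
\]
For MP type we may insert $R^{2m}=nj^2/c^2$, and obtain
\[
(nj^2)^{m-1}\ge2n(m+1)^{m+1}\Big(\frac{2q^2}m\Big)^m
\Big(\frac{c^2}{z}\Big)^{m-3}\Big(\frac cz\Big)^4 .
\]
Here $c>z$, and then $\Theta=0$ implies $c^2/z>2n(n+1)=n(m+1)$. The resulting
strict inequality contradicts (\ref{slow}).

In (N4), $v$ stays away from zero because $\Theta\to-\infty$ uniformly as
$v\to0$. It also stays bounded, since for $v\to\infty$
\[
\Theta-v\Theta_v=4n(n+1)-(z-vz_v)-\frac{c^2}{z}\Big(1+\frac{vz_v}{z}\Big)
\longrightarrow4n(n+1)\ne0 .
\]
A subsequence thus converges to an attractor. The limit has $z_v\neq0$, so it
is of the same type.

\section{Results}

All statements refer to black holes in the sense of Section 3.1.

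\medskip\noindent{\bf Theorem.} {\it Let $D\ge5$ be odd, $\Lambda<0$ and
$(J,Q)\ne(0,0)$.
\begin{enumerate}
\item[(a)] For every $T>0$ there is a non-extremal black hole with
temperature $T$, angular momentum $J$ and charge $Q$, which minimizes $M-TS$
among all black holes with these values of $J$ and $Q$.
\item[(b)] There is a continuous function $M_0(J,Q)$ such that a black hole
with charges $(M,J,Q)$ exists if and only if $M\ge M_0(J,Q)$. It is
$A/16\pi$ times the minimum of (\ref{M}) over all admissible pairs. Every
black hole of mass $M_0$ is extremal. Every $M>M_0$, with at most finitely
many exceptions, is the mass of a non-extremal black hole.
\item[(c)] Suppose that (\ref{slow}) holds; for $D=5$ this is
$27\pi^2J^4\le4Q^6$. Then there are no exceptions in (b), the attractor of RN
type exists, and a non-extremal black hole of entropy $S$ exists if and only
if $S>A\RN^m/4$.
\item[(d)] As $T\to0$, the entropy of the solutions in (a) tends to
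$S_0(J,Q)$, the largest entropy of a black hole of mass $M_0(J,Q)$. The
function $S_0$ has an upward jump on every continuous path which leads from
the axis $J=0$ to the axis $Q=0$ and avoids the origin.
\end{enumerate}}

\subsection{The least mass at given radius}

For $R\ge0$ let
\begin{equation}
\mu(R)=\inf\{\cM(\sigma,\phi):\ (\sigma,\phi)\ \mbox{admissible with inner radius}\ a\ge R\}.
\end{equation}
A step function $\sigma$ with $\phi=0$ shows that $\mu$ is finite. It is
non-decreasing by definition, and $\mu(R)\ge X_0(R)$ by (\ref{M}).

For any pair with finite $\cM$ we define $G(s)=\int_0^s\sigma R^mU\,dR$.
Setting $\sigma$ to zero below $s$ preserves admissibility and adds $G(s)$ to
$\cM$. Hence
\begin{equation}
\mu(s)\le\cM+G(s),\qquad\mbox{and}\qquad G(s)\le X_0(s)-X_0(a)\quad(s\ge a).
\label{cut}
\end{equation}

{\it The infimum is attained, and $\mu$ is continuous in $(R,j,q)$.}
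Consider admissible pairs $(\sigma_i,\phi_i)$ with bounded $\cM$ and inner
radii at least $R^{(i)}$, where $(R^{(i)},j_i,q_i)\to(R,j,q)$. By Helly's
theorem a subsequence of $\sigma_i$ converges to a non-decreasing
right-continuous function $\sigma$ at all its points of continuity. The inner
radius of $\sigma$ is some $a\ge R$, and $\sigma(\infty)=1$ by (\ref{decay}).

For $s>a$ the integrals $\int_s^\infty k_i\,dR\le-\ln\sigma_i(s)$ stay
bounded. With (\ref{decay}) this bounds first $\xi_i$, and then $b_i$, in
$H^1$ on compact subsets of $(a,\infty)$. A further subsequence converges
there, uniformly and weakly in $H^1$, to a function $\phi$ which obeys
(\ref{decay}). The integrals $\int_s^tk\,dR$ are lower semicontinuous under
this convergence, so $(\sigma,\phi)$ is admissible. The integrand of
(\ref{M}) is non-negative, and Fatou's lemma gives
$\cM(\sigma,\phi)\le\liminf\cM(\sigma_i,\phi_i)$. So minimizers exist and
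$\mu$ is lower semicontinuous.

For upper semicontinuity, cut off a minimizer at a point $s$ slightly above
its inner radius. By (\ref{cut}) this raises $\cM$ by an arbitrarily small
amount. The new pair competes for all radii near $R$. Its $\phi$ is bounded,
so its $\cM$ is a polynomial in $(j,q)$ with finite coefficients. This proves
the claim.

{\it The function $\mu$ is constant near $R=0$.}
For $R\le1$ the expression (\ref{R2U}) is negative when $\xi$ exceeds a fixed
value. Below that value its last two terms dominate as $R\to0$, because
$q^2+(j-2qb)^2$ has a positive lower bound. Thus $U<0$ for all $\phi$ when
$R$ is small. For small $s$ we then have $G(s)\le0$, and (\ref{cut}) gives
$\mu(s)\le\mu(0)$.

We call $a$ a {\it growth radius} if $\mu(s)>\mu(a)$ for all $s>a$. By the
last statement every growth radius is positive.

\subsection{Construction of the solutions}

We now show that {\it for every growth radius $a$ there is a black hole with
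$\RH=a$ and $\cM=\mu(a)$.} Any minimizer for $\mu(a)$ has inner radius
exactly $a$, and (\ref{cut}) gives
\begin{equation}
G(s)\ge\mu(s)-\mu(a)>0\qquad(s>a).
\label{Gpos}
\end{equation}

{\it Step 1: first bounds.}
Replace $b$ by the nearest point of $[0,b_0]$. This does not increase $k$ and
does not decrease $U$. For $R\ge a$ and $0\le b\le b_0$ we have
\[
U_\xi\ge\frac{8ne^{2\xi}}{R^2}\Big[(n+1)(1-e^{2m\xi})-\frac{b_0^2e^{2\xi}}{a^2}\Big],
\]
which is positive for $\xi$ below some $\xi_0<0$. Replacing $\xi$ by
$\max(\xi,\xi_0)$ therefore does not decrease $U$. It does not increase $k$
either, since $h$ can only grow. We may thus work with a minimizer for which
$b$ is bounded and $\xi$ is bounded below.

{\it Step 2: the equation for $\sigma$.}
On $(a,\infty)$ the function $\lambda=\sigma\exp\int_R^\infty k$ is positive
and non-decreasing, with limit $1$. Given $a<s<t$, let
$\chi(R)=\lambda(t)/\lambda(\bar R)$, where $\bar R$ is the point of $[s,t]$
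nearest to $R$. Then $\chi\lambda$ is non-decreasing with limit $1$, so
$(\chi\sigma,\phi)$ is admissible. The change of $\cM$ is
\[
-\int_a^t(\chi-1)G'\,dR=\int_{(s,t]}G\,d\chi .
\]
As $\chi$ is non-increasing, (\ref{Gpos}) makes this negative unless
$\lambda(s)=\lambda(t)$. Hence $\lambda=1$, that is,
$\sigma=\exp(-\int_R^\infty k)$ on $(a,\infty)$.

{\it Step 3: the remaining equations.}
Vary $\phi$ on a compact subset of $(a,\infty)$, and let $\sigma$ follow
according to the last formula. Then
$\delta\sigma=-\sigma\int_R^\infty\delta k$, and exchanging the order of
integration gives
\[
0=\delta\cM=\int_a^\infty\big(G\,\delta k-\sigma R^m\delta U\big)\,dR .
\]
This is the weak form of (\ref{a2}). The function $G$ is positive and $C^1$.
The second equation (\ref{a2}) then shows that $b'$ is continuous, the first
shows the same for $\xi'$, and iteration makes all functions smooth.

We define $\rho$ and $\alpha$ by $mR^{m-1}\dot R^2=G/\sigma$, $\dot R>0$ and
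$\alpha=\sigma\dot R$. As $\cM$ is finite, $X_0-G\to\cM$ and
$(1-\sigma)X_0\to0$, so $X_0-X\to\cM$. We integrate (\ref{first}) from
infinity to get $w$ and $a_0$. The result solves all field equations for
$R>a$ and satisfies (\ref{bcinf}). It remains to study the inner end, and we
restrict to $a<R\le a+1$.

{\it Step 4: $\xi$ is bounded above.}
Choose $\xi_1$ such that $U\le-1$ for $\xi\ge\xi_1$. By (\ref{Gpos}) there are
points arbitrarily close to $a$ with $U>0$, and hence with $\xi<\xi_1$. Every
interval on which $\xi>\xi_1$ therefore begins at a point with $\xi=\xi_1$. On
it $\sqrt{|U|K}\ge|\dot\xi|$, and (\ref{wall}) bounds $\xi-\xi_1$ uniformly.

{\it Step 5: derivative bounds.}
By (\ref{Rdot}), $0<\alpha\le\dot R\to0$ at the inner end $\rho_0$. By
(\ref{e5}), $R^m\dot\alpha$ is strictly increasing. It must be positive, since
otherwise $\alpha$ could not tend to zero. Hence $V$ is increasing,
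$\dot\alpha$ has a limit $\kappa\ge0$, and $V\Gamma$ is integrable at
$\rho_0$.

The right sides of (\ref{e3}) and (\ref{e4}) are $O(V\Gamma)$, so $V\dot\xi$
and $V\dot b/h^2$ have limits at $\rho_0$. The integral $\int d\rho/V$
diverges there, because either $\rho_0=-\infty$ or $V=O(\rho-\rho_0)$. Since
$\phi$ is bounded, both limits vanish.

Let $W=\int_{\rho_0}^\rho V\,d\rho$. From $\dot V\ge R^m\dot\alpha\ge LW/m$ we
get $V^2\ge LW^2/m$, so $W/V$ is bounded. Equation (\ref{e4}) gives
$\dot b=O(W/V)$. Hence $\Gamma$ is bounded, and (\ref{e3}), (\ref{e5}) give
\begin{equation}
|\dot\xi|+|\dot b|+\frac{|R^m\dot\alpha-\kappa a^m|}{V}\le C\,\frac WV\le C' .
\label{der}
\end{equation}

{\it Step 6: an end at finite distance.}
Let $\rho_0=0$. Then $\kappa>0$, for otherwise (\ref{der}) would bound
$\dot\alpha/\alpha$ and $\alpha$ could not vanish. Since $W/V\le\rho$, we get
$\dot\xi,\dot b=O(\rho)$. Next (\ref{e2}) gives $\dot R=O(\rho)$, and
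(\ref{der}) gives $\dot\alpha=\kappa+O(\rho^2)$.

Define $x=\rho+O(\rho^3)$ by $dx/x=\kappa\,d\rho/\alpha$, and put
$e^\nu=\alpha/(\kappa x)$. Then $\dot\nu=(\dot\alpha-\kappa)/\alpha=O(\rho)$.
We regard $u=(\nu,R,\xi,b)$ as a radial $C^1$ function on a flat disc with
radial coordinate $x$. Away from the centre, the flat Laplacian satisfies
\[
\Delta f=e^{2\nu}\Big(\ddot f+\frac{\dot\alpha}{\alpha}\dot f\Big),\qquad
\Delta\nu=e^{2\nu}\frac{\ddot\alpha}{\alpha}
=e^{2\nu}\Big[\Gamma-\frac12\Big(U+K-m(m-1)\frac{\dot R^2}{R^2}\Big)\Big].
\]
Together with (\ref{e3}), (\ref{e4}) and the sum of (\ref{e1}) and
(\ref{e2}), this is a system $\Delta u={\cal F}(u,\nabla u)$ with smooth
${\cal F}$. As $u$ is $C^1$, the system holds weakly on the whole disc. By
elliptic regularity $u$ is smooth, and is thus a smooth function of $x^2$. By
(\ref{first}) so are $w$ and $a_0$.

Finally we pass to angles corotating with $\Omega=w(0)$, and to
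$x_\pm=xe^{\pm\kappa t}$. Then $-\alpha^2dt^2+d\rho^2=e^{2\nu}dx_+dx_-$, and
$x^2$ and $x^2dt$ are smooth in $x_\pm$. The metric and the field strength
extend smoothly through a bifurcate horizon, so the solution is a non-extremal
black hole.

{\it Step 7: an end at infinite distance.}
Let $\rho_0=-\infty$. Then $\kappa=0$, and by (\ref{der}) the quantities
$\dot\xi$, $\dot b$ and $\gamma=\dot\alpha/\alpha>0$ are bounded. The field
equations then bound all higher derivatives of $R,\xi,b,\gamma$. Hence
$\dot R\to0$ implies $\ddot R\to0$, and (\ref{e1}), (\ref{e2}) give $U\to0$
and $K\to0$. In the same way $\dot\phi\to0$ implies $\ddot\phi\to0$, so that
$U_\xi,U_b\to0$.

The set of limit points of $(R,\phi)$ is connected and consists of
attractors. By (N1) it is a single point. Thus $\Gamma$ has a limit
$\Gamma_0>0$, and (\ref{e5}) becomes $\dot\gamma=\Gamma_0-\gamma^2+o(1)$. The
only bounded non-negative solution of $\dot\gamma=\Gamma_0-\gamma^2$ on the
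whole line is $\sqrt{\Gamma_0}$. Taking limits of translates of $\gamma$, we
conclude that $\gamma\to\sqrt{\Gamma_0}$. The solution is an extremal black
hole, and the construction is complete.

\subsection{Domain of existence}

We need one more comparison. Given a non-extremal black hole, continue
$\sigma$ and $\phi$ to $[s,\RH)$ by their horizon values. The pair remains
admissible, and $\sigma RU=2m\kappa$ at the horizon gives
\begin{equation}
\mu(s)\le\cM-2\kappa\,(\RH^m-s^m)+o(\RH-s)\qquad(s\uparrow\RH).
\label{inward}
\end{equation}

{\it Part (a).} Let $\kappa_0=2\pi T$. Since $\mu(R)\ge mR^{m+1}/\ell^2$, the
function $\mu(R)-2\kappa_0R^m$ attains its minimum at some $a$. Then
\begin{equation}
\mu(s)-\mu(a)\ge2\kappa_0(s^m-a^m)\qquad\mbox{for all }s\ge0 .
\label{support}
\end{equation}
So $a$ is a growth radius, and Section 4.2 provides a black hole. For $s>a$,
comparison of (\ref{support}) with (\ref{Gpos}) and (\ref{Ghor}) gives
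$\kappa\ge\kappa_0$. In particular the black hole is non-extremal. For $s<a$,
comparison with (\ref{inward}) gives $\kappa\le\kappa_0$. Every other black
hole with the same $J$ and $Q$ has $\cM\ge\mu(\RH)$, so ours minimizes
$M-TS=\frac{A}{16\pi}(\cM-2\kappa_0\RH^m)$.

{\it Part (b).} Put $M_0=A\mu(0)/16\pi$, which is continuous by Section 4.1.
Every black hole has $\cM\ge\mu(0)$. By (\ref{inward}) the inequality is
strict for non-extremal ones. Conversely, for any value $\cM\ge\mu(0)$ the
largest solution $a$ of $\mu(a)=\cM$ is a growth radius, and yields a black
hole of that mass. It can be extremal only if $a$ is the radius of an
attractor. By (N1) this happens for finitely many masses at most.

In particular
\begin{equation}
R_0(j,q)=\max\{R:\mu(R)=\mu(0)\}
\end{equation}
is the horizon radius of an extremal black hole of mass $M_0$. No black hole
of that mass has a larger horizon, so $S_0=AR_0^m/4$.

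{\it Part (c).} By (N2) and (N3), the attractor with radius $R_0$ is of RN
type and is the only attractor. So $R_0=\RN$, and every growth radius above
$\RN$ gives a non-extremal black hole. Suppose that some $R>\RN$ were not a
growth radius. Then $\mu$ would be constant on an interval $[R,a]$ ending at a
growth radius $a>R$, which contradicts (\ref{inward}) for the black hole at
$a$. Thus every $\RH>\RN$ occurs. Conversely, a non-extremal horizon has
$U>0$, which by (N2) requires $\RH>\RN$.

\subsection{Zero temperature entropy}

We turn to part (d). The horizon radius $a$ of a solution in (a) minimizes
$\mu(R)-2\kappa_0R^m$. It is a growth radius, so $a\ge R_0$, and it obeys
$X_0(a)\le\mu(a)\le\mu(0)+2\kappa_0a^m$. It therefore stays bounded as
$T\to0$, and every limit point has $\mu=\mu(0)$. Hence $a\to R_0$.

Next we exclude the RN type at small charge. {\it Given $j_1>0$ and $\mu_1>0$,
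there is $q_1>0$ such that every black hole with $j\ge j_1$, $0<q\le q_1$ and
$\cM\le\mu_1$ has $b<b_0/2$ throughout its exterior.} By (N2), such a black
hole cannot have a throat of RN type.

Indeed, $b_0\ge j_1/(2q_1)$ is as large as we please, so (\ref{decay}) gives
$|b|<b_0/4$ for $R>R_1$. If the statement failed, there would be an interval
within $R\le R_1$ on which $b$ runs from $b_0/2$ to $b_0/4$ and stays between
these values. There $j-2qb\ge j_1/2$, and
\[
R^2(B+Y)\ge R^2(B^nY)^{\frac1{n+1}}
=R^2\left[\frac{(2n)^nb^{2n}(j-2qb)^2}{2R^{4m}}\right]^{\frac1{n+1}}
\ge c_1\,b_0^{\frac{2n}{n+1}} .
\]
The constant $c_1>0$ depends only on $j_1$, $R_1$ and $D$, because
$4m/(n+1)>2$. On the other hand $R^2\,[L+4n(n+1)/r^2-H/2]$ is bounded above
for $R\le R_1$. For large $b_0$ we thus have $U\le-(H+B)/2$ on the interval.
Using $1+y^2\ge y^{2/n}$ for $y=b/h$, we find
\[
|U|K\ge\frac{n}{2r^4}\Big(1+\frac{b^2}{h^2}\Big)\dot b^2
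\ge\frac n2\Big(\frac{b}{R^m}\Big)^{2/n}\dot b^2 .
\]
Now (\ref{wall}) gives
\[
\frac1m\sqrt{\frac n2}\;R_1^{\,1-m/n}\int_{b_0/4}^{b_0/2}b^{1/n}\,db
\le\sqrt{1+R_1^2/\ell^2},
\]
which is false for large $b_0$.

Finally, consider a continuous path $(j(\tau),q(\tau))$, $0\le\tau\le1$,
which avoids the origin and has $j(0)=0$ and $q(1)=0$. After taking absolute
values and stopping at the first zero of $q$, we may assume $j\ge0$, and $q>0$
for $\tau<1$. We assign to $\tau$ the type of the attractors with radius
$R_0(\tau)$. This is unambiguous by (N2).

Near $\tau=0$ the type is RN, by (N3). Near $\tau=1$ it is MP, by the
statement just proved, since $\mu(0)$ is bounded along the path. The infimum
$\tau_*$ of the parameters of MP type thus lies in $(0,1)$, and $q(\tau_*)>0$.

Near $\tau_*$ the radius $R_0$ is bounded above, since $X_0(R_0)\le\mu(0)$. It
is bounded away from zero, since $E\le U_0$ at an attractor. By (N4), every
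limit point of $R_0(\tau)$ for $\tau\uparrow\tau_*$ is the radius of an
attractor of RN type at $\tau_*$. By (N2) there is only one, so
$R_0(\tau)\to\RN(\tau_*)$.

There is also a sequence $\tau_i\to\tau_*$ of MP type, possibly constant,
along which $R_0$ converges to some $R_*$. By (N4) and (N2),
$R_*>\RN(\tau_*)$. The continuity of $\mu$ gives $\mu(R_*)=\mu(0)$ at
$\tau_*$, so $R_*\le R_0(\tau_*)$. Altogether
\begin{equation}
\lim_{\tau\uparrow\tau_*}S_0(\tau)=\frac A4\,\RN(\tau_*)^m<S_0(\tau_*),
\end{equation}
which completes the proof of the theorem.

\section{Further remarks}

We have shown that the charged rotating AdS black holes of \cite{KNR} exist
at all temperatures and charges, and that extremal solutions bound their
domain of existence. The negative cosmological constant is essential for
parts (a) and (d). It makes the free energy bounded below, and through
(\ref{crit}) it keeps the two types of attractors apart. For $\Lambda=0$ they
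meet at $z_v=0$, $z=c$, which is the case of equality in (\ref{slow}).

The variational characterization also gives explicit bounds on the least
mass. The integrand of (\ref{M}) is at least $\min(X_0',2q^2R^{-m})$, and a
step function with $\phi=0$ is admissible. Hence
\[
\min_{R>0}\Big[X_0+\frac{2q^2}{(m-1)R^{m-1}}\Big]\le\frac{16\pi M_0}{A}\le
\min_{R>0}\Big[X_0+\frac{2q^2}{(m-1)R^{m-1}}+\frac{j^2}{2(m+1)R^{m+1}}\Big].
\]
The lower bound is the value for the extremal RN-AdS solution.

Part (a) extends to a Chern-Simons term with arbitrary coupling, the case
studied numerically for $D=5$ in \cite{BKNR}. With a suitably normalized
coupling $\zeta\neq0$, this term adds $-4\zeta b^N\dot a_0$ to ${\cal L}$. Its
only effect on the reduced equations is the replacement
\[
q\to q+\zeta b^N,\qquad j-2qb\to j-2qb-\frac{2\zeta}{N+1}\,b^{N+1}
\]
in (\ref{first}), $E$ and $Y$. If these two polynomials have no common real
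zero, the sum of their squares has a positive lower bound, and Section 4.1
is unchanged. In Step 1 one restricts $b$ to an interval $[-b_1,b_1]$ outside
which both squares increase with $|b|$. Of Step 7 only $U\to0$ is needed,
since this already contradicts (\ref{Gpos}) and (\ref{support}). So for all
such $(J,Q)$ there is a non-extremal black hole at every temperature.

Several questions are left open. We have not proved uniqueness, and outside
the range (\ref{slow}) we have not excluded the finitely many exceptional
masses in (b). The theorem does not give the position of the jump, nor the
degree of differentiability of the extremal horizons. The solutions minimize
the free energy within the Ansatz (\ref{ansatz}), which says nothing about
perturbations that break its symmetry. Finally, unequal angular momenta lead
to partial differential equations, to which the mass formula (\ref{M}) does
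not apply.

\begin{thebibliography}{99}
\bibitem{AdSCFT} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231;
E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 253.
\bibitem{HHT} S.~W.~Hawking, C.~J.~Hunter and M.~M.~Taylor-Robinson,
Phys.\ Rev.\ D {\bf 59} (1999) 064005.
\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope,
Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 171102.
\bibitem{CLP} M.~Cveti\v c, H.~L\"u and C.~N.~Pope,
Phys.\ Lett.\ B {\bf 598} (2004) 273.
\bibitem{DL} R.~Deshpande and O.~Lunin, {\it Rotating Einstein-Maxwell black
holes in odd dimensions}, arXiv:2411.01795.
\bibitem{KNR} J.~Kunz, F.~Navarro-L\'erida and E.~Radu, {\it Higher
dimensional rotating black holes in Einstein-Maxwell theory with negative
cosmological constant}, arXiv:gr-qc/0702086.
\bibitem{KNV} J.~Kunz, F.~Navarro-L\'erida and J.~Viebahn, {\it Charged
rotating black holes in odd dimensions}, arXiv:hep-th/0605075.
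\bibitem{MM} M.~Mir and R.~B.~Mann, {\it Charged rotating AdS black holes with
Chern-Simons coupling}, arXiv:1610.05281.
\bibitem{small} {\it Odd-dimensional extremal rotating black holes with all
equal angular momenta and small electric charges}, arXiv:2512.14829.
\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, Living Rev.\ Rel.\ {\bf 16} (2013) 8.
\bibitem{BKN} J.~L.~Bl\'azquez-Salcedo, J.~Kunz and F.~Navarro-L\'erida,
{\it Angular momentum-area proportionality of extremal charged black holes in
odd dimensions}, arXiv:1309.2088.
\bibitem{CL} A.~Colling and J.~Liu, {\it Charged and rotating near-horizon
geometries in five dimensions}, arXiv:2606.26263.
\bibitem{BKNR} J.~L.~Bl\'azquez-Salcedo, J.~Kunz, F.~Navarro-L\'erida and
E.~Radu, {\it Charged rotating black holes in Einstein-Maxwell-Chern-Simons
theory with a negative cosmological constant}, arXiv:1610.05282.
\bibitem{CDK} P.~T.~Chru\'sciel, E.~Delay and P.~Klinger, {\it Non-singular
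spacetimes with a negative cosmological constant: IV. Stationary black hole
solutions with matter fields}, arXiv:1708.04947.
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D {\bf 46} (1992) 1453.
\bibitem{HS} M.~Heusler and N.~Straumann, Class.\ Quant.\ Grav.\ {\bf 9} (1992) 2177.
\bibitem{KK} M.~Khuri and H.~Kunduri, {\it The spacetime Penrose inequality
for cohomogeneity one initial data}, arXiv:2404.13247.
\bibitem{HoSa} G.~T.~Horowitz and J.~E.~Santos, {\it Smooth extremal horizons
are the exception, not the rule}, arXiv:2411.07295.
\end{thebibliography}

\end{document}
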